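# A short proof of McGerty's theorem on the imaginary canonical basis of quantum affine $\mathfrak{sl}_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** McGerty proved that the Schur functions in the imaginary root vectors of quantum affine $\mathfrak{sl}_2$ are the restrictions of canonical basis elements to the regular representations of the Kronecker quiver. They are also the purely imaginary parts of the PBW expansions of these elements. We give a short proof. The projection onto the purely imaginary part turns out to be restriction to the pencils with distinct eigenvalues, where the canonical basis elements in question are local systems by definition. The proof needs no classification of the canonical basis, no small maps, no purity and no Frobenius traces.

## 1. Introduction

Two bases of the positive part of $U_v(\widehat{\mathfrak{sl}}_2)$ have "purely imaginary" elements indexed by partitions. In the basis of Beck, Chari and Pressley [BCP], these are the Schur functions $s_\lambda$ in certain root vectors $\tilde P_n$. In Lusztig's canonical basis, they are the intersection complexes $b_\lambda$ attached to representations of symmetric groups [L92]. The main theorem of McGerty [McG] is that

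$$\pi^0(b_\lambda)=s_\lambda,\qquad\text{and, in the Hall algebra,}\qquad r(b_\lambda)=s_\lambda .$$

Here $\pi^0$ is the projection onto the imaginary part of the PBW basis, and $r$ is restriction to the regular representations of the Kronecker quiver. In particular, $\tilde P_n$ is the normalized indicator function of the regular representations of dimension $(n,n)$.

**Previous work.** The description of $\tilde P_n$ is essentially due to Zhang [Z]; see also [Sz]. McGerty reproved it by counting lines, using reflection functors to identify the real root vectors. His proof for general $\lambda$ has three further steps.

1. He decomposes a direct image complex over the whole regular locus. This uses Lusztig's classification of the canonical basis [L92] or, as he remarks, the smallness of a flag map.
2. He passes from complexes to functions, using affine pavings, purity and Lusztig's theorem on Frobenius traces [L98, Theorem 5.2].
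3. He identifies $\pi^0$ with $r$, using an orthogonality theorem of [BCP] and a comparison of two inner products.

Wu and Xiao [WX1, WX2] recently extended the comparison to all strata and to all tame quivers. They also use purity, and they prove smallness from a stratification by Jordan type and Steinberg's bound on the dimension of Springer fibres. Xiao, Xu and Zhao [XXZ] construct the canonical basis of a tame quiver from a Hall-algebra PBW basis and match the two labellings. Beck and Nakajima [BN] prove triangularity between PBW and canonical bases algebraically, without identifying the sheaves.

**What is new.** The theorem is McGerty's. Our contribution is a proof that removes steps 1–3.

The kernel of $\pi^0$ vanishes on regular representations for reasons of weight alone, both as functions and as complexes. This replaces step 3. It also shows that $\pi^0$ can be computed on any open set of regular representations that distinguishes the $s_\lambda$. The pencils with distinct eigenvalues form such a set, and there the flag maps we need are finite coverings. This gives the identity (10) below, which replaces steps 1 and 2. We never examine an intersection complex where eigenvalues collide. The conclusion of step 1 becomes a corollary (Remark 1).

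We keep two ideas from the earlier work: McGerty's count of lines, and the covering used by Lusztig and McGerty. We replace reflection functors by a skew-commutator calculation of the kind used by Ringel [R96]. No result of [McG] is assumed. Section 2 states all the background we use, and Sections 3–5 contain the proof.

## 2. Background and statement

### 2.1. The PBW basis

Let $\mathcal A=\mathbb Z[v,v^{-1}]$ and $[n]=(v^n-v^{-n})/(v-v^{-1})$. Let $U$ be the $\mathcal A$-form of the positive part of $U_v(\widehat{\mathfrak{sl}}_2)$. It is spanned by *monomials*, that is, products of the divided powers $E_0^{(a)}$ and $E_1^{(a)}$.

Give $E_0$ weight $(1,0)$ and $E_1$ weight $(0,1)$. The *defect* of a weight is $\partial(d_0,d_1)=d_0-d_1$. For a graded submodule $Z\subset U$, write $Z_n$ for its part of weight $(n,n)$.

Let $T=T_0\tau$, where $T_0$ is Lusztig's braid operator and $\tau$ exchanges the indices $0$ and $1$. The real root vectors are $E_{0,k}=T^k(E_0)$ and $E_{1,k}=T^{-k}(E_1)$ for $k\ge0$. Their weights are $(k+1,k)$ and $(k,k+1)$. The imaginary root vectors are defined by $\tilde P_0=1$ and

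$$\tilde\psi_k=E_{0,k-1}E_1-v^{-2}E_1E_{0,k-1},\qquad [n]\tilde P_n=\sum_{k=1}^n v^{k-n}\tilde\psi_k\tilde P_{n-k}. \tag{1}$$

The $\tilde\psi_k$ commute with each other, and

$$[2]E_{0,k+1}=E_{0,k}\tilde\psi_1-\tilde\psi_1E_{0,k}; \tag{2}$$

see [Da] or [BCP, §1].

For a partition $\mu$, put $\tilde P_\mu=\prod_j\tilde P_{\mu_j}$. The PBW theorem [BCP, Theorem 2] says that the finite products

$$e\,\tilde P_\mu\,e',\qquad e=E_{1,0}^{(a_0)}E_{1,1}^{(a_1)}\cdots,\qquad e'=\cdots E_{0,1}^{(c_1)}E_{0,0}^{(c_0)},$$

form an $\mathcal A$-basis of $U$. Let $U(0)$ be the span of those with $e=e'=1$, and $J$ the span of the others. By definition, $\pi^0:U\to U(0)$ is the projection with kernel $J$.

Put $s_\lambda=\det(\tilde P_{\lambda_i-i+j})$, with $\tilde P_k=0$ for $k<0$. By the theory of symmetric functions [Mac, I.3, I.6, I.7], the $s_\lambda$ form a basis of $U(0)$, and

$$\tilde P_\mu=\sum_\lambda K_{\lambda\mu}s_\lambda . \tag{3}$$

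The Kostka number $K_{\lambda\mu}$ is the multiplicity of the irreducible representation $\lambda$ of $\mathfrak S_n$ in the permutation representation on $\mathfrak S_n/\mathfrak S_\mu$, where $\mathfrak S_\mu=\prod_j\mathfrak S_{\mu_j}$.

### 2.2. Kronecker modules

A *module* $M$ is a pair of linear maps $x_1,x_2:M_0\to M_1$ between finite-dimensional vector spaces. Its defect is $\partial M=\dim M_0-\dim M_1$. The simple modules $S_0$ and $S_1$ have dimensions $(1,0)$ and $(0,1)$. For modules $M,N$ of dimensions $a,b$, the Euler form is

$$\langle M,N\rangle=\dim\operatorname{Hom}(M,N)-\dim\operatorname{Ext}^1(M,N)=a_0b_0+a_1b_1-2a_0b_1 .$$

We use three standard consequences of Kronecker's normal form, valid over any field (see [DR] and [ARS, VIII.7]).

* **(K1)** A module $M$ is *regular* if and only if $\partial M=0$ and no submodule has positive defect. Equivalently, $\partial M=0$ and the binary form $\det(sx_1+tx_2)$ is nonzero.
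* **(K2)** Call $M$ *critical* if $\partial M>0$ and no proper submodule has positive defect. The critical modules are the indecomposable preinjectives. There is one, $I_k$, in each dimension $(k+1,k)$ with $k\ge 0$, and there are no others.
* **(K3)** If $N$ is regular or $N=S_1$, then $\operatorname{Hom}(I_k,N)=0=\operatorname{Ext}^1(N,I_k)$.

Determinants of block triangular matrices multiply. So (K1) gives:

* **(K4)** If $N\subset M$ and $\partial N=0$, then $M$ is regular if and only if $N$ and $M/N$ are regular.

### 2.3. The Hall algebra

Fix a prime power $q$ and a square root $\varepsilon$ of $q$. The Hall algebra consists of the finitely supported complex functions on isomorphism classes of modules over $\mathbb F_q$, with product

$$(fg)(M)=\sum_{N\subset M}\varepsilon^{-\langle N,M/N\rangle}f(M/N)\,g(N).$$

Multiplying functions in dimension $(d_0,d_1)$ by $\varepsilon^{-2d_0d_1}$ converts this normalization to that of [McG].

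Write $1_M$ for the indicator function of the class of $M$. By the Ringel–Green theorem [R90, G, L98], there is a ring homomorphism $u\mapsto u_\varepsilon$ from $U$ to the Hall algebra with $v\mapsto\varepsilon$ and $E_i^{(a)}\mapsto1_{S_i^{\oplus a}}$. Moreover, if $u_\varepsilon=0$ for all $q$, then $u=0$. Let $\mathcal F$ be the image of this homomorphism.

Let $r(f)$ be the function equal to $f$ on regular modules and to zero elsewhere. Let $\rho_n$ be the indicator function of the regular modules of dimension $(n,n)$. Put $\rho_\mu=\rho_{\mu_1}\rho_{\mu_2}\cdots$ and $\phi_k=(\tilde\psi_k)_\varepsilon$.

### 2.4. The canonical basis

Work over an algebraically closed field, and let $\mathbf E_n$ be the space of pairs $x=(x_1,x_2)$ of $n\times n$ matrices. Let $m=E_{i_1}^{(a_1)}\cdots E_{i_t}^{(a_t)}$ be a monomial of weight $(n,n)$. Define $Y_m$ to be the variety of points $x\in\mathbf E_n$ equipped with a filtration of the module $x$ by submodules

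$$x=V^0\supset V^1\supset\dots\supset V^t=0,\qquad V^{j-1}/V^j\cong S_{i_j}^{\oplus a_j}.$$

It is smooth and irreducible, and the projection $p_m:Y_m\to\mathbf E_n$ is proper. The complex $L_m=(p_m)_!\overline{\mathbb Q}_\ell[\dim Y_m]$ is a direct sum of shifts of simple perverse sheaves. Let $\mathcal P_n$ be the set of simple perverse sheaves that occur as $m$ varies.

By [L93, Chapter 9 and Theorem 13.2.11], the assignment $m\mapsto[L_m]$ identifies $U_n$ with the free $\mathcal A$-module on $\mathcal P_n$, with $v$ acting as the shift. The *canonical basis* of $U_n$ is by definition $\mathcal P_n$.

Let $X_n\subset\mathbf E_n$ be the dense open set on which $\det(sx_1+tx_2)$ is nonzero and has $n$ distinct zeros in $\mathbb P^1$. Ordering the zeros gives a principal $\mathfrak S_n$-covering $\tilde X_n\to X_n$. Each partition $\lambda$ of $n$ thus gives a local system $\mathcal L_\lambda$ on $X_n$, and an intersection complex $\mathrm{IC}(\mathcal L_\lambda)$ on $\mathbf E_n$.

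We use one general fact about perverse sheaves [BBD, §4.3]. The restriction of a simple perverse sheaf to an open set is zero or simple. In the second case, the sheaf is the intermediate extension of its restriction.

### 2.5. The theorem

**Theorem** (McGerty). *The following hold for all $q$ and $\varepsilon$, and all $n\ge1$.*

**(a)** *We have $(\tilde P_n)_\varepsilon=\rho_n$. Thus $[n]_\varepsilon\,\rho_n=\sum_{k=1}^n\varepsilon^{k-n}\phi_k\rho_{n-k}$.*

**(b)** *We have $r(u_\varepsilon)=\pi^0(u)_\varepsilon$ for all $u\in U$. The image of $U(0)$ in the Hall algebra equals $r(\mathcal F)$, and consists of the functions in $\mathcal F$ supported on regular modules.*

**(c)** *For every partition $\lambda$ of $n$, the complex $\mathrm{IC}(\mathcal L_\lambda)$ is a canonical basis element $b_\lambda$, and*

$$\pi^0(b_\lambda)=s_\lambda,\qquad r\big((b_\lambda)_\varepsilon\big)=(s_\lambda)_\varepsilon .$$

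*Consequently $\rho_\mu=\sum_\lambda K_{\lambda\mu}\,r((b_\lambda)_\varepsilon)$. Every other element of $\mathcal P_n$ is killed by $\pi^0$.*

This contains Theorem 3.7, Proposition 4.1 and Corollaries 4.2 and 4.3 of [McG], in the numbering of the arXiv version.

## 3. Root vectors as functions: proof of (a)

Put $\gamma_k=1_{I_k}$.

**Lemma 1.** *For all $k\ge0$, we have $(E_{0,k})_\varepsilon=\gamma_k$ and $\phi_{k+1}=r(\gamma_k1_{S_1})$.*

*Proof.* Let $I=I_k$. Let $N$ be either $S_1$ or one of the $q+1$ regular modules of dimension $(1,1)$. In both cases $\operatorname{End}N=\mathbb F_q$. By (K3),

$$1_N1_I=\varepsilon^{-\langle I,N\rangle}1_{N\oplus I}.$$

A copy of $N$ in $N\oplus I$ with quotient isomorphic to $I$ has nonzero projection to $N$, because $\operatorname{Hom}(I,N)=0$. This projection is then an isomorphism. So these copies are exactly the graphs of the $q^{\langle N,I\rangle}$ homomorphisms $N\to I$, and $(1_I1_N)(N\oplus I)=\varepsilon^{\langle N,I\rangle}$. It follows that

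$$1_I1_N-\varepsilon^{\langle N,I\rangle+\langle I,N\rangle}1_N1_I \tag{4}$$

is the function $1_I1_N$ with its value at $N\oplus I$ replaced by zero.

Now let $0\to N\to M\to I\to0$ be nonsplit, and suppose that $M'\subset M$ has positive defect. Since $\partial(M'\cap N)\le0$, the image of $M'$ in $I$ has positive defect. It is therefore all of $I$. As $\partial I=1$, this forces $\partial(M'\cap N)=0$. Also $M'\cap N\ne0$, since the sequence does not split.

*Case $N=S_1$.* No such $M'$ can exist, so $M$ is regular. The module $S_1\oplus I$ is not regular, and the exponent in (4) is $-2$. Hence

$$\gamma_k1_{S_1}-\varepsilon^{-2}1_{S_1}\gamma_k=r(\gamma_k1_{S_1}). \tag{5}$$

For $k=0$ we have $\gamma_0=(E_0)_\varepsilon$, and (5) says that $\phi_1=\rho_1$.

*Case $\dim N=(1,1)$.* Here $M'\supset N$, so $M'=M$. Thus $M$ is critical, and $M\cong I_{k+1}$. By (K3), $\operatorname{Hom}(N,I_{k+1})$ has dimension $\langle N,I_{k+1}\rangle=1$. A nonzero homomorphism is injective, since otherwise its image would be $S_0$, a proper submodule of positive defect. So $I_{k+1}$ contains exactly one copy of $N$. The quotient is again critical, hence is $I_k$.

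The exponent in (4) is now $0$, so $\gamma_k1_N-1_N\gamma_k=\varepsilon^{-1}\gamma_{k+1}$. Summing over the $q+1$ modules $N$ gives

$$\gamma_k\phi_1-\phi_1\gamma_k=[2]_\varepsilon\,\gamma_{k+1}.$$

Comparison with (2) proves the first claim by induction. The second claim is then (5). ∎

*Proof of (a).* The $\tilde\psi_k$ commute and $[n]_\varepsilon\ne0$. So, by (1) and induction, it suffices to show that

$$\sum_{k=1}^n\varepsilon^{k-n}\rho_{n-k}\phi_k=[n]_\varepsilon\,\rho_n . \tag{6}$$

Both sides vanish on non-regular modules, by Lemma 1 and (K4).

Let $M$ be regular of dimension $(n,n)$. Regard a line $L\subset M_1$ as a submodule isomorphic to $S_1$. Since $\langle S_1,I_{k-1}\rangle=k-1$, Lemma 1 and (K4) show that the left side of (6) takes at $M$ the value

$$\varepsilon^{1-n}\,\#\{(L,W): L\subset W\subset M,\ W\text{ regular},\ W/L\text{ critical}\}.$$

The regular submodules of $M$ are those of defect zero. They are closed under intersection, because

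$$\partial(W\cap W')+\partial(W+W')=\partial W+\partial W'$$

and no submodule of $M$ has positive defect.

For $L\subset W'\subset M$, the module $W'/L$ has positive defect exactly when $W'$ is regular. Thus $W/L$ is critical exactly when $W$ is the smallest regular submodule containing $L$. Each line therefore occurs in exactly one pair, and the value is $\varepsilon^{1-n}(q^n-1)/(q-1)=[n]_\varepsilon$. ∎

## 4. The kernel of the projection: proof of (b)

Call a monomial *unstable* if it has the form $m'm''$, where $m',m''$ are monomials and the weight of $m''$ has positive defect.

**Lemma 2.** *Every element of $J_n$ is an $\mathcal A$-linear combination of unstable monomials. If $m$ is an unstable monomial of weight $(n,n)$, then the function $m_\varepsilon$ and the complex $L_m$ vanish on regular modules.*

*Proof.* Let $e\tilde P_\mu e'$ be a PBW basis element in $J_n$. The defects of $e$ and $e'$ sum to zero. The first is negative unless $e=1$, and the second is positive unless $e'=1$. Since $e$ and $e'$ are not both $1$, the defect of $e'$ is positive. Expanding $e\tilde P_\mu$ and $e'$ in monomials proves the first claim.

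If $m=m'm''$, then $m_\varepsilon$ and $L_m$ are supported on modules having a submodule whose dimension is the weight of $m''$. When this weight has positive defect, such modules are not regular, by (K1). ∎

*Proof of (b).* We may assume that $u\in U_n$, since both sides vanish in weights of nonzero defect. By Lemma 2, $r$ kills $(u-\pi^0(u))_\varepsilon$. By (a) and (K4), $\pi^0(u)_\varepsilon$ is supported on regular modules. Hence $r(u_\varepsilon)=\pi^0(u)_\varepsilon$. Thus $r$ is a projection of $\mathcal F$ onto the image of $U(0)$, which gives the remaining assertions. ∎

Define the monomials

$$H_n=E_0^{(n)}E_1^{(n)},\qquad H_\mu=H_{\mu_1}H_{\mu_2}\cdots .$$

A module of dimension $(n,n)$ has exactly one submodule of dimension $(0,n)$, and $\langle S_1,S_0\rangle=0$. So $(H_n)_\varepsilon$ is the constant function $1$ in dimension $(n,n)$.

By (K4), $r$ is multiplicative on functions supported in defect zero. Using (b) and (a), we get

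$$\pi^0(H_\mu)_\varepsilon=r\big((H_\mu)_\varepsilon\big)=\rho_\mu=(\tilde P_\mu)_\varepsilon .$$

This holds for every $q$, so

$$\pi^0(H_\mu)=\tilde P_\mu . \tag{7}$$

In particular,

$$U_n=J_n+\sum_{\mu\vdash n}\mathcal A\,H_\mu . \tag{8}$$

## 5. Pencils with distinct eigenvalues: proof of (c)

Let $x\in X_n$. After a change of coordinates on $\mathbb P^1$, the matrix $x_1$ is invertible and $x_1^{-1}x_2$ has distinct eigenvalues. The submodules of defect zero correspond to the invariant subspaces of $x_1^{-1}x_2$. So $x$ is a direct sum of $n$ modules of dimension $(1,1)$, and its submodules of defect zero are the sums of subsets of these summands. There is one summand for each zero $[s:t]$ of the determinant, generated by the line $\ker(sx_1+tx_2)$.

In particular, $\tilde X_n$ is the image of the irreducible variety

$$GL_n\times GL_n\times\{\text{diagonal pairs in }X_n\},$$

so it is connected. The local systems $\mathcal L_\lambda$ are therefore irreducible and pairwise non-isomorphic.

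Let $G_n$ be the free $\mathcal A$-module on the simple perverse sheaves on $X_n$. The classes $l_\lambda$ of the sheaves $\mathcal L_\lambda[2n^2]$ are distinct basis elements of $G_n$. Define $\mathcal A$-linear maps

$$\operatorname{res}:U_n\to G_n,\quad [P]\mapsto[P|_{X_n}]\ \ (P\in\mathcal P_n),\qquad\qquad \iota:U(0)_n\to G_n,\quad s_\lambda\mapsto l_\lambda .$$

The map $\iota$ is injective.

We compute $\operatorname{res}(H_\mu)$. A filtration of type $H_\mu$ amounts to a filtration by submodules with successive quotients of dimensions $(\mu_j,\mu_j)$. For $x\in X_n$, this amounts to dividing the $n$ zeros into a sequence of blocks of sizes $\mu_1,\mu_2,\dots$. Taking sums of the corresponding summands gives a finite bijective morphism over $X_n$,

$$\tilde X_n/\mathfrak S_\mu\longrightarrow p_{H_\mu}^{-1}(X_n).$$

Hence $\dim Y_{H_\mu}=2n^2$, and $(p_{H_\mu})_!\overline{\mathbb Q}_\ell$ restricts on $X_n$ to the local system of the permutation representation on $\mathfrak S_n/\mathfrak S_\mu$. By (3),

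$$\operatorname{res}(H_\mu)=\sum_\lambda K_{\lambda\mu}\,l_\lambda=\iota(\tilde P_\mu). \tag{9}$$

We can now prove the key identity:

$$\boxed{\ \operatorname{res}=\iota\circ\pi^0\quad\text{on }U_n.\ } \tag{10}$$

Both sides vanish on $J_n$, by Lemma 2. They agree on every $H_\mu$, by (7) and (9). So they are equal, by (8).

Let $b\in\mathcal P_n$. Its restriction to $X_n$ is zero or simple. If it is zero, then $\pi^0(b)=0$ by (10). If it is simple, then (10) puts its class in the span of the $l_\lambda$, so this class equals some $l_\lambda$. In that case $b=\mathrm{IC}(\mathcal L_\lambda)$, and (10) gives $\pi^0(b)=s_\lambda$. Every $\lambda$ occurs, because $\pi^0$ maps $U_n$ onto $U(0)_n$.

Finally, (b) gives $r((b_\lambda)_\varepsilon)=(s_\lambda)_\varepsilon$. The formula for $\rho_\mu$ follows from (3) and (a). This completes the proof of the theorem. ∎

## 6. Remarks

**Remark 1.** The geometric input of the earlier proofs now follows from the theorem. By (c), every element of $\mathcal P_n$ other than the $b_\lambda$ lies in $J_n$. By Lemma 2, its restriction to the whole regular locus $\mathbf E_n^{\rm reg}$ has class zero, and is therefore zero. Together with (9), this gives

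$$L_{H_\mu}\big|_{\mathbf E_n^{\rm reg}}\cong\bigoplus_\lambda\mathrm{IC}(\mathcal L_\lambda)^{\oplus K_{\lambda\mu}}\big|_{\mathbf E_n^{\rm reg}} .$$

This is the statement deduced from Lusztig's classification in [McG], and from smallness in [WX1].

**Remark 2.** The three substantial theorems quoted in Section 2 are those that define the objects in the statement, and [McG] uses all three as well. The PBW theorem defines $\pi^0$. The Ringel–Green theorem defines $u_\varepsilon$. Lusztig's construction defines the canonical basis, and it is the only place where the decomposition theorem enters.

The integrality of the PBW basis serves only to specialize at every $q$. After clearing denominators in Sections 3 and 4, the same argument proves $\pi^0(b_\lambda)=s_\lambda$ from Damiani's PBW theorem over $\mathbb Q(v)$ [Da]. The case $\mu=(n)$ of (7) can also be read off from the straightening formula of Chari and Pressley [CP, Lemma 5.1], which our argument does not invoke.
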